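\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\rad}[2]{\|(#1)_k\|_{\mathrm{Rad}_{#2}}}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A short proof of the vector-valued $Tb$ theorem]
{A short proof of the vector-valued non-homogeneous $Tb$ theorem
on metric measure spaces}
\author{Claude}
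\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martikainen's UMD-valued $Tb$ theorem for upper
doubling measures. It uses a single system of cubes, built so that the
interaction of every cube with its surroundings is controlled by the measure
of the cube itself.
\end{abstract}

\maketitle

\section{Introduction}

The non-homogeneous $Tb$ theorem of Nazarov, Treil and Volberg \cite{NTV} was
extended to UMD-valued functions by Hyt\"onen \cite{Hy2}, and to upper doubling
measures on metric spaces by Hyt\"onen and Martikainen \cite{HM}. Martikainen
\cite{Ma} obtained both extensions at once. His proof expands the two functions
in independent random grids, discards the bad cubes, and almost covers the
intersections of the remaining cubes by random balls. The errors are absorbed
into the norm of the operator. The proof also needs adapted Haar functions and
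the RBMO theory of \cite{Hy1}.

Much of this work has one cause: a cube may be far lighter than its neighbours,
and its mass may sit at its boundary. We deal with this when choosing the
cubes. By giving doubling points priority as centres, we obtain cubes for which
\[
\int_Q\int_{2B_Q\setminus Q}\big(|K(x,y)|+|K(y,x)|\big)\,d\mu(y)\,d\mu(x)
\lesssim\mu(Q),
\]
where $K$ is the kernel and $B_Q\supset Q$ is a ball of comparable size. This
holds for \emph{every} cube, doubling or not. It bounds the matrix elements of
adjacent cubes, and it turns the testing conditions on balls into conditions on
cubes with no dilation on the right-hand side. The operator then splits into
ordinary martingale paraproducts and a remainder to which one Schur test
applies. None of the devices listed in the previous paragraph is needed, and
neither is the scalar $Tb$ theorem. The cubes are random for one purpose only,
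which is to give two nearby cubes a common ancestor. Beyond basic measure
theory, we quote only the textbook facts listed at the start of
Section~\ref{sec:mart}.

The argument owes much to earlier work. Cubes adapted to a non-doubling measure
are due to David and Mattila \cite{DM}, and David \cite{Da} used them to prove
a $Tb$ theorem. Lemma~\ref{lem:stop} is modelled on
\cite[Lemmas 5.28 and 5.31]{DM}. Conde-Alonso and Parcet \cite{CP} showed that
such cubes lead from RBMO to martingale BMO. Our construction is a variant of
Christ's \cite{Ch}, as is the idea that interior mass forces a thin boundary.
Random cubes in metric spaces originate in \cite{HM}, and randomly shifted
distances are a known way of partitioning graphs \cite{MPX}. For doubling
measures the estimate displayed above is a case of the Hardy inequality of
Auscher and Routin \cite{AR}.

The decomposition of the operator goes back to Figiel \cite{Fi}. The closest
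precedents for our use of it, including the independence argument of
Section~\ref{sec:rem}, are the scalar Euclidean $T1$ theorem of Grau de la
Herr\'an and Hyt\"onen \cite{GH}, where testing on cubes without dilation is a
hypothesis, and Hyt\"onen's work \cite{Hy3} on doubling metric spaces.
Section~\ref{sec:mart} adapts arguments from \cite{Hy2} and \cite{HH}, and
includes a proof of the case of McConnell's decoupling inequality \cite{Mc}
that we need. What we add is the elementary construction of
Section~\ref{sec:cubes}, with the above estimate for all cubes, and the
observation that it lets the one-grid argument prove the whole theorem.

\section{Preliminaries and the main result}

\subsection{The space and the measure}
Let $\rho=d^\beta$, where $d$ is a metric on $X$ and $\beta\ge1$. Balls are
open, and $LB(x,r)=B(x,Lr)$. We assume that $(X,\rho)$ is geometrically
doubling: for some $N$, each ball is covered by $N$ balls of half its radius.
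The Borel measure $\mu$ is upper doubling: $\mu(B(x,r))\le\lambda(x,r)$ for a
positive function $\lambda$ which is non-decreasing in $r$ and satisfies
$\lambda(x,2r)\le C_\lambda\lambda(x,r)$. We write
$\ave{f,g}=\int fg\,d\mu$ and $\ave f_U=\mu(U)^{-1}\int_Uf\,d\mu$.

\subsection{Calder\'on--Zygmund operators}
Fix $\alpha>0$ and $C_K\ge2$. A complex function $K(x,y)$, $x\ne y$, is a
standard kernel if, for some constant $A$, both $K$ and its transpose
$(x,y)\mapsto K(y,x)$ satisfy
\[
|K(x,y)|\le\frac{A}{\lambda(x,\rho(x,y))},\qquad
|K(x,y)-K(x',y)|\le
\frac{A\,\rho(x,x')^\alpha}{\rho(x,y)^\alpha\lambda(x,\rho(x,y))},
\]
the latter for $\rho(x,y)\ge C_K\rho(x,x')$. The least $A$ is
$\|K\|_{CZ_\alpha}$. Increasing $C_K$ only weakens the assumption.

A bounded operator $T$ on $L^p(\mu)$ is a Calder\'on--Zygmund operator with
kernel $K$ if $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ almost everywhere outside the
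support of $f$, whenever $f$ is bounded and boundedly supported. By Fubini's
theorem, the transpose $T^*$ is then such an operator on $L^{p'}(\mu)$, with
the transposed kernel.

For $b\in L^\infty(\mu)$ the function $Tb$ has its usual meaning modulo
constants: on a ball $B$ with centre $z$ it is given, for some constant $c_B$,
by
\begin{equation}\label{eq:Tb}
Tb=c_B+T(b\chi_{C_KB})
+\int_{X\setminus C_KB}[K(\cdot,y)-K(z,y)]b(y)\,d\mu(y).
\end{equation}
Summing over dyadic annuli bounds the last term by a constant times
$\|K\|_{CZ_\alpha}\|b\|_\infty$. For the same reason, if $\varphi$ is bounded
and boundedly supported with integral zero, then $T^*\varphi\in L^1(\mu)$ and
$\ave{Tb,\varphi}=\ave{b,T^*\varphi}$.

\subsection{Accretivity}
We call $b\in L^\infty(\mu)$ accretive if there is $a>0$ such that
$|\int_Ub\,d\mu|\ge a\mu(U)$ whenever $U$ is a Borel set and
$B\subset U\subset12^\beta B$ for some ball $B$. This covers the condition
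$\operatorname{Re}b\ge a$, and also the weaker one allowed in \cite{Ma}.

\subsection{Weak boundedness and BMO}
For $\Lambda,\kappa>1$, we let $\|T\|_{WBP_\Lambda}$ and
$\|h\|_{\BMO^1_\kappa(\mu)}$ be the least constants $A$ for which,
respectively,
\[
|\ave{T\chi_B,\chi_B}|\le A\mu(\Lambda B),\qquad
\inf_{c\in\C}\int_B|h-c|\,d\mu\le A\mu(\kappa B)
\]
for all balls $B$. Multiplication by $b$ is denoted by $M_b$.

\subsection{UMD spaces}
A Banach space $Y\neq\{0\}$ is UMD if, for each $1<p<\infty$, changing the
signs of the differences of a finite $Y$-valued martingale increases its
$L^p$ norm by at most a fixed factor. We write $|\xi|$ for the norm and
$\xi\cdot\xi^*$ for the duality of $Y$ and $Y^*$. Scalar operators act on
$Y$-valued functions by $T(f\otimes\xi)=Tf\otimes\xi$.

\subsection{Implicit constants}
The constants in $\lesssim$ may depend on $N$, $\beta$, $C_\lambda$, $\alpha$,
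$C_K$, $\kappa$, $\Lambda$, $p$, the UMD constant of $Y$, and the accretivity
constants and $L^\infty$ norms of the test functions. Any further dependence is
shown by a subscript.

\medskip

The following is the main theorem of \cite{Ma}, except that we need a priori
boundedness only for scalar functions.

\begin{thm}\label{thm:main}
Let $(X,\rho,\mu)$ be as above, $Y$ a UMD space, $1<p<\infty$ and
$\kappa,\Lambda>1$. If $T$ is a Calder\'on--Zygmund operator on $L^p(\mu)$ with
standard kernel $K$, and $b_1,b_2$ are accretive, then the norm $\|T\|$ of $T$
on $L^p(X,Y)$ satisfies
\[
\|T\|\lesssim\|Tb_1\|_{\BMO^1_\kappa(\mu)}+\|T^*b_2\|_{\BMO^1_\kappa(\mu)}
+\|M_{b_2}TM_{b_1}\|_{WBP_\Lambda}+\|K\|_{CZ_\alpha}.
\]
Conversely, the right-hand side is $\lesssim\|T\|+\|K\|_{CZ_\alpha}$.
\end{thm}

Since $\rho$ and $d$ have the same balls, we may assume that $\rho=d$. This
amounts to replacing $\lambda(x,r)$ by $\lambda(x,r^\beta)$ and adjusting the
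parameters.

We record three elementary estimates. Put
\begin{gather*}
W(x,y)=|K(x,y)|+|K(y,x)|,\\
W(x,V)=\int_VW(x,y)\,d\mu(y),\qquad W(U,V)=\int_UW(x,V)\,d\mu(x).
\end{gather*}
First, for $0<r<s$,
\begin{equation}\label{eq:ann}
W\big(x,B(x,s)\setminus B(x,r)\big)
\le2\|K\|_{CZ_\alpha}\frac{\mu(B(x,s))}{\lambda(x,r)}
\lesssim_{s/r}\|K\|_{CZ_\alpha}.
\end{equation}
Second, for a bounded Borel set $V$,
\begin{equation}\label{eq:off}
|T(b_1\chi_V)|\lesssim W(\cdot,V)\qquad\text{a.e. on }X\setminus V.
\end{equation}
For closed $V$ this follows from the kernel representation. In general we
approximate $V$ in measure by closed subsets and use the continuity of $T$.
Third, if $U$ is a Borel subset of a ball $B$, then \eqref{eq:Tb} and
\eqref{eq:off} give
\begin{equation}\label{eq:loc}
|Tb_1-c_B-T(b_1\chi_U)|\lesssim\|K\|_{CZ_\alpha}+W(\cdot,C_KB\setminus U)
\qquad\text{a.e. on }U.
\end{equation}

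The converse part of the theorem follows at once. Use \eqref{eq:loc} with
$\kappa B$ in place of both $B$ and $U$. On $B$ its right-hand side is
$\lesssim\|K\|_{CZ_\alpha}$ by \eqref{eq:ann}, while
$\int_B|T(b_1\chi_{\kappa B})|\,d\mu\lesssim\|T\|\mu(\kappa B)$ by H\"older's
inequality. The same applies to $T^*b_2$, and H\"older's inequality also gives
$\|M_{b_2}TM_{b_1}\|_{WBP_\Lambda}\lesssim\|T\|$.

\begin{rem}
The kernel term is not displayed in the converse statement of \cite{Ma}, but it
has to be understood. On $\R$, take a smooth bump $\psi$ and
$K(x,y)=s^{-2}\psi(x)\psi(y/s)$ with $s\to\infty$. Then
$\|K\|_{CZ_1}\lesssim1$ and $\|T\|\sim s^{-1-1/p}$, whereas the BMO norm of
$T1$ is comparable to $s^{-1}$.
\end{rem}

By homogeneity, we assume from now on that the four terms on the right in
Theorem~\ref{thm:main} are at most $1$. We have to prove that $\|T\|\lesssim1$.

\section{Random dyadic systems adapted to the measure}\label{sec:cubes}

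Let $\delta=1/(100\max(C_K,\kappa,\Lambda))$. A set is $r$-separated if its
points have mutual distances at least $r$. Fix $D\lesssim1$ so large that
$\lambda(x,r)\le D\lambda(x,\delta r)$ for all $x$ and $r$, and that a
$\delta r$-separated set has at most $D$ points in any ball of radius $4r$. For
$k\in\Z$ put
\[
\mu_k(x)=\mu(B(x,\delta^k/10)),\qquad
H_k=\{x\in X:\mu_{k-1}(x)\le2D\mu_k(x)\}.
\]
We choose the centres of generation $k$ in two rounds:
\begin{itemize}
\item $Z_k^+$ is a maximal $\delta^k$-separated subset of $H_k$;
\item $Z_k^-$ is a maximal $\delta^k$-separated subset of
$\{x:d(x,Z_k^+)\ge3\delta^k\}$.
\end{itemize}
Here $d(x,\emptyset)=\infty$. The set $Z_k=Z_k^+\cup Z_k^-$ is
$\delta^k$-separated, and $d(x,Z_k)<3\delta^k$ for all $x$. We fix an
enumeration of each $Z_k$. Centres, and later cubes, of different generations
are always regarded as distinct.

Fix $n\in\Z$; no implicit constant will depend on it. For $z\in Z_k$ with
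$k<n$, choose $\omega_z\in\{0,\delta^k/4\}$ by independent fair coins. For
$k\ge n$ put $\omega_z=0$. The \emph{parent} of $y\in Z_{k+1}$ is the first
$z\in Z_k$ which minimizes $d(y,z)+\omega_z$. It satisfies
$d(y,z)<\frac{13}4\delta^k$.

Say that $z\in Z_k$ is close to $x$ if $d(x,z)\le4\delta^k$. In each generation
the centres close to $x$ form a finite non-empty set, and their parents are
also close to $x$. By the pigeonhole principle we may therefore let $z_n(x)$ be
the first centre in $Z_n$ having descendants close to $x$ in all later
generations, and, for $k\ge n$, let $z_{k+1}(x)$ be the first child of $z_k(x)$
with this property. For $k<n$ let $z_k(x)$ be the parent of $z_{k+1}(x)$. Every
$z_k(x)$ is close to $x$. The cubes of generation $k$ are
\[
Q_z=\{x:z_k(x)=z\},\qquad \D_k=\{Q_z:z\in Z_k\}.
\]
They form nested partitions of $X$. They are Borel sets, since for a given
centre the property just used holds on a closed set of points $x$.

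For $Q=Q_z\in\D_k$ we write $z_Q=z$, $\ell(Q)=\delta^k$ and
$B_Q=B(z,4\delta^k)$, and we denote the parent cube by $\hat Q$. We call $Q$
\emph{doubling} if $z\in Z_k^+$.

\begin{lem}\label{lem:cubes}
The cubes have the following properties.
\begin{enumerate}
\item[(i)] $B(z_Q,\ell(Q)/3)\subset Q\subset B_Q$, and $Q$ has at most $D$
children.
\item[(ii)] Every cube of $\D_k$ which meets $H_k$ is doubling.
\item[(iii)] The cubes of $\D_k$ depend only on the coins of generations
$\ge k$. In particular, $\D_n$ is not random.
\item[(iv)] For $w\in X$ and $k<n$ there is an event $\Gamma_k(w)$ on which
$B(w,\delta^{k+1})$ lies in one cube of $\D_k$. It depends only on the coins of
generation $k$, and $\Prob(\Gamma_k(w))\gtrsim1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (iii) and the bound on the number of children are clear. Let
$z,z'\in Z_k$ and $x\in Q_z$. As $z$ is the parent of a centre within
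$4\delta^{k+1}$ of $x$, we have
\begin{equation}\label{eq:vor}
d(x,z)+\omega_z\le d(x,z')+\omega_{z'}+8\delta^{k+1}.
\end{equation}
Hence $d(x,z)\le d(x,z')+\delta^k/3$ and $d(z,z')\le2d(x,z')+\delta^k/3$.
Taking $z'$ nearest to $x$ gives $d(x,z)<4\delta^k$. If $d(x,z')<\delta^k/3$,
then $d(z,z')<\delta^k$, so $z=z'$. This proves (i). If $x\in H_k$, we can take
$z'\in Z_k^+$ with $d(x,z')<\delta^k$. Then $d(z,z')<3\delta^k$, so
$z\notin Z_k^-$. This proves (ii).

For (iv), let $z'\in Z_k$ be nearest to $w$. Let $\Gamma_k(w)$ be the event that
$\omega_{z'}=0$ and that $\omega_z=\delta^k/4$ for the boundedly many other
$z\in Z_k\cap B(w,5\delta^k)$. If, on this event, $B(w,\delta^{k+1})$ met some
$Q_z\in\D_k$ with $z\ne z'$, then \eqref{eq:vor} would give
$d(w,z)+\delta^k/4\le d(w,z')+10\delta^{k+1}$, contrary to the choice of $z'$.
\end{proof}

By (i), an accretive function satisfies $|\int_Qb\,d\mu|\ge a\mu(Q)$ on all
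cubes. For a doubling cube $S$, the ball
$B_S^*=B(z_S,\ell(S)/(10\delta))\supset S$ satisfies
\begin{equation}\label{eq:dbl}
\mu(B_S^*)\le2D\mu\big(B(z_S,\ell(S)/10)\big)\le2D\mu(S).
\end{equation}
Everything that precedes Proposition~\ref{prop:rem} holds for every outcome of
the coins.

Given a cube $Q$, let $\St(Q)$ consist of the first doubling cubes met on the
way down from $Q$. Thus $\St(Q)=\{Q\}$ if $Q$ is doubling.

\begin{lem}\label{lem:stop}
The cubes of $\St(Q)$ cover almost all of $Q$, and
\[
W\big(x,B(x,\ell(Q))\setminus B(x,\delta\ell(S))\big)\le4D^2,
\qquad x\in S\in\St(Q).
\]
\end{lem}

\begin{proof}
Let $x\in Q\in\D_k$ and $j\ge k$, and suppose that $x$ lies in no doubling cube
of generation $i$ with $k\le i<j$. By Lemma~\ref{lem:cubes}(ii), $x\notin H_i$
for these $i$. Therefore
\begin{equation}\label{eq:decay}
\mu(B(x,8\delta^i))\le\mu_{i-1}(x)\le(2D)^{k-i}\mu_{k-1}(x),
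\qquad k\le i\le j.
\end{equation}
Since $\mu_{k-1}(x)\le\lambda(x,\delta^{k-1})\le
D^{i-k+2}\lambda(x,\delta^{i+1})$, we get from \eqref{eq:ann} that
\[
W\big(x,B(x,\delta^i)\setminus B(x,\delta^{i+1})\big)\le2D^22^{k-i}.
\]
Summing over $k\le i\le j$ proves the estimate for $S\in\St(Q)\cap\D_j$.

By \eqref{eq:decay}, the cube of $\D_j$ which contains such a point $x$ has
measure at most $(2D)^{k-j}\mu(B(z_Q,\delta^{k-1}))$. There are at most
$D^{j-k}$ cubes of $\D_j$ in $Q$. Letting $j\to\infty$, we see that the
uncovered part of $Q$ has measure zero.
\end{proof}

We come to the estimate announced in the introduction.

\begin{prop}\label{prop:per}
For every cube $Q$ and every $L\ge1$,
\[
W(Q,LB_Q\setminus Q)\lesssim_L\mu(Q).
\]
\end{prop}

\begin{proof}
Fix $r>0$ and put
\[
I(Q)=\int_QW\big(x,\{y\notin Q:r\le d(x,y)<\ell(Q)\}\big)\,d\mu(x).
\]
Let $M$ be the best constant in $I(Q)\le M\mu(Q)$, as $Q$ ranges over some fixed
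cube and all its descendants. It is finite by \eqref{eq:ann}.

Consider one such $Q$. Call a child $R$ of $S\in\St(Q)$ central if it meets
$B(z_S,\ell(S)/10)$. By \eqref{eq:dbl}, the central children carry at least the
fraction $1/(2D)$ of $\mu(S)$. If $x$ lies in a central child $R$, then
$B(x,\ell(R))\subset B(z_S,\ell(S)/3)\subset Q$.

Now let $x$ lie in any child $R$ of a cube in $\St(Q)$. The points $y$ with
$d(x,y)\ge\ell(R)$ contribute at most $4D^2$ to the integrand of $I(Q)$, by
Lemma~\ref{lem:stop}. Points $y\notin Q$ with $d(x,y)<\ell(R)$ exist only if $R$
is not central, and they lie outside $R$. Hence
\[
I(Q)\le4D^2\mu(Q)+\sum_{R\text{ not central}}I(R)
\le\Big(4D^2+\Big(1-\frac1{2D}\Big)M\Big)\mu(Q).
\]
It follows that $M\le8D^3$. Let $r\to0$, and use \eqref{eq:ann} for the
remaining pairs, which satisfy $\ell(Q)\le d(x,y)<8L\ell(Q)$.
\end{proof}

\section{Testing conditions on cubes}

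We now transfer the hypotheses from balls to cubes. The first step follows the
idea of \cite[Section 2]{NTV}: weak boundedness on a well-chosen ball controls
the constant in the BMO condition.

\begin{prop}\label{prop:test}
There are constants $c_P$, indexed by the cubes, such that for every cube $Q$
\[
\int_Q|T(b_1\chi_Q)|\,d\mu\lesssim\mu(Q),\qquad
\int_Q|Tb_1-c_{\hat Q}|\,d\mu\lesssim\mu(Q).
\]
The same holds for $T^*$ and $b_2$, with other constants $c_P$.
\end{prop}

\begin{proof}
Let first $S$ be doubling, $r=4\ell(S)$ and $B_t=B(z_S,t)$. For $r\le t\le2r$
we have $S\subset B_t$, and $B_S^*$ contains $C_KB_t$, $\kappa B_t$ and
$\Lambda B_t$. The set of $t$ for which $x\in B_t$ and $y\notin B_t$ has length
at most $d(x,y)$. Thus
\[
\frac1r\int_r^{2r}W(B_t,B_S^*\setminus B_t)\,dt
\le\int_{B_S^*}\int_{B_S^*\setminus\{x\}}
\frac{d(x,y)}rW(x,y)\,d\mu(y)\,d\mu(x)\lesssim\mu(S),
\]
by \eqref{eq:ann} on dyadic annuli and \eqref{eq:dbl}. Choose $B=B_t$ with
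$W(B,B_S^*\setminus B)\lesssim\mu(S)$. The BMO condition, \eqref{eq:dbl} and
\eqref{eq:loc} with $U=B$ give a constant $c$ such that
\[
\int_B|T(b_1\chi_B)-c|\,d\mu\lesssim\mu(S).
\]
By accretivity and weak boundedness,
\[
|c|\mu(B)\lesssim\Big|c\int_Bb_2\,d\mu\Big|
\lesssim|\ave{T(b_1\chi_B),b_2\chi_B}|+\mu(S)\lesssim\mu(S).
\]
So $\int_B|T(b_1\chi_B)|\,d\mu\lesssim\mu(S)$. Since
$W(S,B\setminus S)\lesssim\mu(S)$ by Proposition~\ref{prop:per}, the first
estimate for $S$ follows from \eqref{eq:off}.

Let now $Q$ be arbitrary and $S\in\St(Q)$. Then
$W(S,Q\setminus S)\lesssim\mu(S)$. Indeed, Proposition~\ref{prop:per} for $S$
handles the distances below $\delta\ell(S)$, Lemma~\ref{lem:stop} those from
$\delta\ell(S)$ to $\ell(Q)$, and \eqref{eq:ann} those from $\ell(Q)$ to
$8\ell(Q)$. Therefore
\[
\int_Q|T(b_1\chi_Q)|\,d\mu\lesssim\sum_{S\in\St(Q)}
\Big(\int_S|T(b_1\chi_S)|\,d\mu+W(S,Q\setminus S)\Big)\lesssim\mu(Q).
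\]
The second estimate follows from the first, Proposition~\ref{prop:per}, and
\eqref{eq:loc} with $U=Q$ and $B=B_{\hat Q}$. The hypotheses on $T^*$ and $b_2$
are the same as those on $T$ and $b_1$.
\end{proof}

Write $\tau(u,v)=\ave{T(b_1u),b_2v}$. For $Q,R\in\D_k$ we now have
\begin{equation}\label{eq:near}
|\tau(\chi_Q,\chi_R)|\lesssim_L\min(\mu(Q),\mu(R))
\qquad\text{if }d(z_Q,z_R)\le L\delta^k.
\end{equation}
For $Q=R$ this follows from Proposition~\ref{prop:test}. For $Q\ne R$ the
left-hand side is $\lesssim W(R,Q)=W(Q,R)$ by \eqref{eq:off}, and
Proposition~\ref{prop:per} applies to either cube.

\section{Martingale differences and a Schur test}\label{sec:mart}

This section does not involve $T$. Cubes of measure zero are ignored from now
on. Let $E_kf=\sum_{Q\in\D_k}\ave f_Q\chi_Q$. A function $F$ is
$\D_k$-measurable if it has a constant value $F(Q)$ on each $Q\in\D_k$. For a
sequence $(u_k)$ we write $\Delta_ku=u_k-u_{k-1}$. Below, $k$ runs over an
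arbitrary finite interval of integers, and
\[
\rad{F_k}{p}=\Big\|\sum_k\epsilon_kF_k\Big\|_{L^p(\Omega\times X,Y)},
\]
where the $\epsilon_k$ are independent random signs on a probability space
$\Omega$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\Big|\sum_k\int F_k\cdot G_k\,d\mu\Big|\le\rad{F_k}{p}\rad{G_k}{p'}.
\end{equation}

We use the following standard facts, for which see \cite{HNVW}: the scalar
inequalities of Khintchine and Doob, the fact that $Y^*$ is UMD, and
\begin{align*}
\rad{E_kf-E_{k-1}f}{p}&\lesssim\|f\|_p,\\
\rad{\theta_kF_k}{p}&\le2\sup_k\|\theta_k\|_\infty\rad{F_k}{p},\\
\rad{E_kF_k}{p}&\lesssim\rad{F_k}{p}.
\end{align*}
These three are the UMD property, Kahane's contraction principle for scalar
functions $\theta_k$, and Bourgain's vector-valued Stein inequality.

\begin{lem}\label{lem:car}
Let $\theta_k$ be $\D_k$-measurable scalar functions such that
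$E_j\sum_{k\ge j}|\theta_k|^2\le1$ for every index $j$. Then
$\rad{\theta_kE_{k-1}f}{p}\lesssim\|f\|_p$ for $f\in L^p(X,Y)$.
\end{lem}

\begin{proof}
As $|\theta_k|\le1$, the contraction principle and the UMD property allow us to
replace $E_{k-1}$ by $E_k$. Put $s_k=\sum_{j\le k}|\theta_j|^2$. For $i\ge0$,
let $\mathcal C_i$ consist of the cubes $S\in\D_k$, for any $k$, on which
$s_{k-1}\le2i<s_k$. These cubes are disjoint, and their union is
$U_i=\{\max_ks_k>2i\}$. By Chebyshev's inequality,
$\mu(S\cap U_{i+1})\le\mu(S)/2$ for $S\in\mathcal C_i$. Define
\[
P_iw=\chi_{U_i\setminus U_{i+1}}w+\sum_{S\in\mathcal C_{i+1}}\ave w_S\chi_S.
\]
The sets $S\setminus U_{i+1}$, where $i\ge0$ and $S\in\mathcal C_i$, are
pairwise disjoint. So Doob's inequality gives, for $1<q<\infty$,
\begin{equation}\label{eq:sparse}
\sum_i\|P_iw\|_q^q\le\|w\|_q^q+2\big\|\sup_kE_k|w|\big\|_q^q
\lesssim_q\|w\|_q^q.
\end{equation}

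Split $\theta_k=\sum_{i\ge0}\theta_{i,k}$, where
$\theta_{i,k}=\theta_k\chi_{\{2i<s_k\le2i+2\}}$. Then
$\sum_k|\theta_{i,k}|^2\le3$. A cube of $\D_k$ on which $\theta_{i,k}\ne0$ lies
in $U_i$ and contains every cube of $\mathcal C_{i+1}$ that it meets. Hence
$\theta_{i,k}E_kf=E_k(\theta_{i,k}P_if)$. By the inequalities of Stein and
Khintchine, the function
\[
G_i(x)=\Big\|\sum_k\epsilon_k\theta_{i,k}(x)E_kf(x)\Big\|_{L^p(\Omega,Y)}
\]
satisfies $\|G_i\|_p\lesssim\|P_if\|_p$. Moreover, $G_i$ vanishes outside $U_i$
and is constant on each cube of $\mathcal C_{i+1}$. Thus, for
$0\le w\in L^{p'}(\mu)$,
\[
\sum_i\int G_iw\,d\mu=\sum_i\int G_iP_iw\,d\mu
\lesssim\sum_i\|P_if\|_p\|P_iw\|_{p'}\lesssim\|f\|_p\|w\|_{p'}
\]
by \eqref{eq:sparse}. Consequently
$\rad{\theta_kE_kf}{p}\le\|\sum_iG_i\|_p\lesssim\|f\|_p$.
\end{proof}

\begin{lem}\label{lem:twist}
If $b$ is accretive, $f\in L^p(X,Y)$ and $u_k=E_kf/E_kb$, then
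$\rad{\Delta_ku}{p}\lesssim\|f\|_p$.
\end{lem}

\begin{proof}
With $\theta_k=E_kb-E_{k-1}b$ we have
\[
\Delta_ku=\frac{E_kf-E_{k-1}f}{E_kb}-\frac{\theta_kE_{k-1}f}{E_kb\,E_{k-1}b}.
\]
The denominators are removed by the contraction principle. The UMD property
then bounds the first term. Lemma~\ref{lem:car} bounds the second, since
$E_j\sum_{k\ge j}|\theta_k|^2\le4\|b\|_\infty^2$ by orthogonality.
\end{proof}

\begin{lem}\label{lem:schur}
Let $m\ge1$. Suppose that the scalars $t(Q,R)$, $Q,R\in\D_k$, vanish unless $Q$
and $R$ lie in the same cube of $\D_{k-m}$, and that
\[
\sum_R|t(Q,R)|\le\mu(Q),\qquad\sum_Q|t(Q,R)|\le\mu(R).
\]
Then, for boundedly supported $\D_k$-measurable functions $F_k\colon X\to Y$
and $G_k\colon X\to Y^*$,
\[
\Big|\sum_k\sum_{Q,R\in\D_k}t(Q,R)F_k(Q)\cdot G_k(R)\Big|
\lesssim m\rad{F_k}{p}\rad{G_k}{p'}.
\]
\end{lem}

\begin{proof}
By the contraction principle, it suffices to prove the estimate without the
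factor $m$ when $k$ runs through a progression $j+m,j+2m,\ldots$. By H\"older's
inequality we may work inside one cube of $\D_j$, and we normalize its measure
to be $1$.

For each $S\in\D_{k-m}$ in this cube there is a matrix $\nu(Q,R)\ge|t(Q,R)|$,
indexed by the cubes of $\D_k$ in $S$, with row sums exactly $\mu(Q)$ and column
sums exactly $\mu(R)$. Indeed, the row deficits $e_Q$ and the column deficits
$e'_R$ of $|t|$ have the same total $e$, and if $e>0$ we add $e_Qe'_R/e$. Choose
a random pair $(Q^S,R^S)$ with law $\nu/\mu(S)$, and a random point $x$ with law
$\mu$. All these choices and the signs $\epsilon_k$ are independent.

Let $Q_k\in\D_k$ be the cube containing $x$, and let $(Q_k',R_k')$ be the pair
chosen for $S=Q_{k-m}$. With $\sigma_k=t(Q_k',R_k')/\nu(Q_k',R_k')$, the sum to
be estimated equals
\[
\E\sum_k\sigma_kF_k(Q_k')\cdot G_k(R_k'),\qquad|\sigma_k|\le1.
\]
By \eqref{eq:holder} and the contraction principle, both on this probability
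space, it remains to show that
\begin{equation}\label{eq:dec}
\E\Big|\sum_k\epsilon_kF_k(Q_k')\Big|^p
\lesssim\E\Big|\sum_k\epsilon_kF_k(Q_k)\Big|^p,
\end{equation}
together with the analogous bound for $G_k(R_k')$, which has the same proof.

Conditionally on all earlier triples $(\epsilon_i,Q_i,Q_i')$, the cubes $Q_k$
and $Q_k'$ are independent. Both have the law $\mu(\cdot)/\mu(Q_{k-m})$ on the
cubes of $\D_k$ in $Q_{k-m}$. Put
\[
d_k^\pm=\tfrac12\epsilon_k\big(F_k(Q_k)\pm F_k(Q_k')\big).
\]
At step $k$, reveal first $\epsilon_k$ and the unordered pair $\{Q_k,Q_k'\}$,
and then the order of the pair. For this filtration
$\ldots,d_k^+,d_k^-,\ldots$ is a martingale difference sequence: $d_k^+$ has
conditional mean zero because of the sign, and $d_k^-$ because the two orders
are equally likely. The sums in \eqref{eq:dec} are $\sum(d_k^+-d_k^-)$ and
$\sum(d_k^++d_k^-)$, so \eqref{eq:dec} is the UMD property.
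\end{proof}

\section{The decomposition and the paraproduct}

Fix boundedly supported simple functions $f\colon X\to Y$ and
$g\colon X\to Y^*$ with $\|f\|_p=\|g\|_{p'}=1$. Choose $k_0$ so that both
supports lie in one ball of radius $\delta^{k_0}$, and construct the cubes with
some $n>k_0$. For $k\in\Z$ put
\[
u_k=\frac{E_kf}{E_kb_1},\quad v_k=\frac{E_kg}{E_kb_2},\quad
\tilde u_k=\frac{u_k+u_{k-1}}2,\quad\tilde v_k=\frac{v_k+v_{k-1}}2.
\]
These functions are bounded uniformly in $k$ and in the coins, and
\begin{equation}\label{eq:cancel}
\int_Pb_1\Delta_ku\,d\mu=0,\qquad P\in\D_{k-1}.
\end{equation}
From now on, sums and sequences in $k$ run over $k_0<k\le n$. By telescoping,
\begin{equation}\label{eq:tele}
\tau(u_n,v_n)=\tau(u_{k_0},v_{k_0})
+\sum_k\tau(\Delta_ku,\tilde v_k)+\sum_k\tau(\tilde u_k,\Delta_kv).
\end{equation}
The two sums are symmetric, and we study the first. Its paraproduct part is
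\[
\Pi=\sum_k\int(T^*b_2)\,b_1\,\Delta_ku\cdot v_{k-1}\,d\mu.
\]

\begin{prop}\label{prop:para}
We have $|\Pi|\lesssim1$.
\end{prop}

\begin{proof}
Put $h=T^*b_2$ and $h_k=E_k(hb_1)/E_kb_1$. In the $k$th term of $\Pi$ we may
replace $hb_1$ by $E_k(hb_1)=h_kE_kb_1$, and then subtract $h_{k-1}E_kb_1$ by
\eqref{eq:cancel}. This gives
\[
\Pi=\sum_k\int\frac{E_kb_1}{E_{k-1}b_2}\,
\Delta_ku\cdot(\Delta_kh\,E_{k-1}g)\,d\mu.
\]
By \eqref{eq:holder}, the contraction principle and Lemmas \ref{lem:car} and
\ref{lem:twist}, it suffices to prove that
\begin{equation}\label{eq:hcar}
\int_Q\sum_{k=j}^n|\Delta_kh|^2\,d\mu\lesssim\mu(Q),\qquad Q\in\D_j,\ j\le n.
\end{equation}

Proposition~\ref{prop:test} gives $\ave{|h-c_{\hat Q}|}_Q\lesssim1$, and hence,
summing over the children of $Q$, also $\ave{|h-c_Q|}_Q\lesssim1$. For any
constant $c$ we have $|h_k-c|\lesssim E_k|h-c|$. It follows that
$|\Delta_jh|\lesssim1$, which settles the term $k=j$ in \eqref{eq:hcar}. It also
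follows that, for some $0<A\lesssim1$ and all $Q$ of generation at most $n$,
\[
\ave{|h_n-c_{\hat Q}|}_Q\le A,\qquad\ave{|h_n-c_Q|}_Q\le A.
\]

We pass to squares by the usual John--Nirenberg argument. Let $M$ be the maximum
of $\ave{|h_n-c_{\hat Q}|^2}_Q^{1/2}$ over some fixed cube and its finitely many
descendants of generation at most $n$. Given one such $Q$, let $S$ run over its
first descendants with $\ave{|h_n-c_{\hat Q}|}_S>4A$. They have generation at
most $n$ and total measure at most $\mu(Q)/4$. Averaging over $\hat S$ shows
that $|c_{\hat S}-c_{\hat Q}|\le5A$. Therefore
\[
|h_n-c_{\hat Q}|\le5A+\sum_S\chi_S|h_n-c_{\hat S}|\qquad\text{on }Q,
\]
so that $M\le5A+M/2$ and $M\lesssim1$. Finally, apply Lemma~\ref{lem:twist}, with
$Y=\C$, $p=2$ and $b=b_1$, to the function $\chi_Qb_1(h_n-c_{\hat Q})$. The
resulting differences are $\chi_Q\Delta_kh$ for $j<k\le n$, and
\eqref{eq:hcar} follows.
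\end{proof}

\section{Adjacent and separated cubes}\label{sec:rem}

We sort the remaining terms by distance. For $Q,R\in\D_k$, let $m(Q,R)$ be the
least integer $m\ge3$ with $d(z_{\hat Q},z_R)<\frac12\delta^{k-m+1}$. For this
$m$,
\begin{equation}\label{eq:incl}
Q\cup R\subset B(z_{\hat Q},\delta^{k-m+1})\cap B(z_R,\delta^{k-m+1}).
\end{equation}
If $m(Q,R)=3$, put $T_{QR}=\tau(\chi_Q,\chi_R)$. Otherwise put
\[
T_{QR}=\int_R\int_Q[K(x,y)-K(x,z_{\hat Q})]\,b_1(y)b_2(x)\,d\mu(y)\,d\mu(x).
\]

\begin{lem}\label{lem:matrix}
For every $m\ge3$,
\[
\sum_{R:\,m(Q,R)=m}|T_{QR}|\lesssim\delta^{\alpha m}\mu(Q),\qquad
\sum_{Q:\,m(Q,R)=m}|T_{QR}|\lesssim\delta^{\alpha m}\mu(R).
\]
\end{lem}

\begin{proof}
For $m=3$ the sums have boundedly many terms, and \eqref{eq:near} applies. Let
$Q,R\in\D_k$ and $m=m(Q,R)\ge4$. For $x\in R$ and $y\in\hat Q$, the minimality
of $m$ gives
\[
d(x,z_{\hat Q})\ge\tfrac14\delta^{k-m+2}\ge C_Kd(y,z_{\hat Q}).
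\]
So the smoothness of the kernel yields
\[
|T_{QR}|\lesssim\delta^{\alpha m}
\frac{\mu(Q)\mu(R)}{\lambda(z_{\hat Q},\delta^{k-m})}.
\]
Both balls in \eqref{eq:incl} lie in $B(z_{\hat Q},\delta^{k-m})$, so the
denominator is at least the measure of either one. The first ball contains all
the cubes $R$ of the first sum, and the second ball contains all the cubes $Q$
of the second sum.
\end{proof}

Let $P\in\D_{k-1}$ and $R\in\D_k$. By \eqref{eq:cancel} we have the $Y$-valued
identity
\[
\int_Rb_2T(b_1\chi_P\Delta_ku)\,d\mu=\sum_{Q:\,\hat Q=P}T_{QR}\Delta_ku(Q).
\]
The sum of the left-hand side over all $R$ is
$\int_P(T^*b_2)b_1\Delta_ku\,d\mu$. Pair the identity with
$\tilde v_k(R)=v_{k-1}(P)+[\tilde v_k(R)-v_{k-1}(P)]$, and sum over $R$, $P$ and
$k$. The result is
\begin{equation}\label{eq:split}
\sum_k\tau(\Delta_ku,\tilde v_k)=\Pi+\sum_{m\ge3}\Sigma_m,
\end{equation}
where
\[
\Sigma_m=\sum_k\sum_{\substack{Q,R\in\D_k\\ m(Q,R)=m}}
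T_{QR}\,\Delta_ku(Q)\cdot[\tilde v_k(R)-v_{k-1}(Q)].
\]
Since $f$ has bounded support, each $\Sigma_m$ involves only a fixed finite set
of centres and coins. By Lemma~\ref{lem:matrix}, the series over $m$ converges
absolutely and uniformly in the coins. We may therefore take the expectation
$\E$ over the coins term by term.

\begin{prop}\label{prop:rem}
For $m\ge3$ we have $|\E\Sigma_m|\lesssim m^2\delta^{\alpha m}$.
\end{prop}

\begin{proof}
For $z\in Z_{k-1}$, the part of $\Sigma_m$ with $\hat Q=Q_z$ depends only on the
coins of generations $\ge k-1$. It is thus independent of the random variable
\[
\gamma(z)=\frac{\chi_{\Gamma_{k-m}(z)}}{\Prob(\Gamma_{k-m}(z))},
\]
which has mean $1$ and satisfies $\gamma(z)\lesssim1$ by
Lemma~\ref{lem:cubes}(iv). Hence
\[
\E\Sigma_m=\E\sum_k\sum_{Q,R\in\D_k}
t(Q,R)\,\Delta_ku(Q)\cdot[\tilde v_k(R)-v_{k-1}(Q)],
\]
where $t(Q,R)=\gamma(z_{\hat Q})T_{QR}$ if $m(Q,R)=m$, and $t(Q,R)=0$ otherwise.

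Now fix the coins. If $t(Q,R)\ne0$, then $Q$ and $R$ lie in the same cube of
$\D_{k-m}$, by \eqref{eq:incl} and Lemma~\ref{lem:cubes}(iv). In this case
\[
\tilde v_k(R)-v_{k-1}(Q)=(\tilde v_k-v_{k-m})(R)-(v_{k-1}-v_{k-m})(Q).
\]
Apply Lemma~\ref{lem:schur} to the first term with the matrix $t$, and to the
second with the diagonal matrix whose entries are $\sum_Rt(Q,R)$. By
Lemma~\ref{lem:matrix}, both matrices satisfy its hypotheses after division by a
constant multiple of $\delta^{\alpha m}$. We obtain the bound
\[
m\delta^{\alpha m}\rad{\Delta_ku}{p}
\big(\rad{\tilde v_k-v_{k-m}}{p'}+\rad{v_{k-1}-v_{k-m}}{p'}\big).
\]
By Lemma~\ref{lem:twist}, the first norm is $\lesssim1$, and each of the other
two is at most $\sum_{i=0}^{m-1}\rad{\Delta_{k-i}v}{p'}\lesssim m$.
\end{proof}

\section{Completion of the proof}

Take expectations in \eqref{eq:tele}. The left-hand side is not random. Only
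boundedly many cubes of $\D_{k_0}$ meet the supports of $f$ and $g$, so
\eqref{eq:near} and the inequality
$\min(\mu(Q),\mu(R))\le\mu(Q)^{1/p}\mu(R)^{1/p'}$ give
\[
|\tau(u_{k_0},v_{k_0})|\lesssim\|u_{k_0}\|_p\|v_{k_0}\|_{p'}\lesssim1.
\]
By \eqref{eq:split} and Propositions \ref{prop:para} and \ref{prop:rem},
\[
\Big|\E\sum_k\tau(\Delta_ku,\tilde v_k)\Big|
\lesssim1+\sum_{m\ge3}m^2\delta^{\alpha m}\lesssim1.
\]
The last sum in \eqref{eq:tele} is handled by exchanging the roles of
$(T,b_1,f,Y,p)$ and $(T^*,b_2,g,Y^*,p')$. Thus $|\tau(u_n,v_n)|\lesssim1$,
uniformly in $n$.

Let $n\to\infty$. The operators $E_n$ are contractions which average over sets
of diameter at most $8\delta^n$. They converge strongly to the identity on
$L^p$, since boundedly supported Lipschitz functions are dense. As $f$ is
bounded and boundedly supported, it follows that
\[
b_1u_n=E_nf+(b_1-E_nb_1)u_n\to f\qquad\text{in }L^p(X,Y).
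\]
Likewise $b_2v_n\to g$ in $L^{p'}(X,Y^*)$. All these functions take values in
fixed finite-dimensional subspaces, so the continuity of $T$ on $L^p(\mu)$ gives
$\tau(u_n,v_n)\to\ave{Tf,g}$. Hence $|\ave{Tf,g}|\lesssim1$. By density and
duality $\|T\|\lesssim1$, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
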